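\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bEu}{\bar{\mathbf{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\tf}{\widetilde{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the relative error bound for\\ importance sampling of slow-fast diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential path functionals of a slow-fast diffusion can be estimated by importance sampling, with a control force computed from the averaged dynamics. A theorem of Hartmann, Sch\"utte, Weber and Zhang bounds the relative error of this estimator by $C\epsilon^{1/8}$, where $\epsilon$ is the ratio of the two time scales. We give a short proof under the same assumptions. The slow variable is shifted by a resolvent of the fast dynamics, and It\^o's formula then shows that the estimator is nearly constant. The argument gives the stronger bound $C\epsilon^{1/2}$, and an example shows that this exponent is optimal.
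\end{abstract}

\section{Introduction}

The cost of a Monte Carlo computation is governed by the relative error of a single sample. Importance sampling tries to lower this error by simulating a different law and correcting with a likelihood ratio. For a diffusion process, the new law is obtained by adding a control force to the drift. If the quantity of interest is an exponential path functional, then one particular control removes the variance altogether, but computing it means solving a partial differential equation on the whole state space. When the system has slow and fast variables, it is natural to solve only the averaged equation, which involves the slow variables alone. We are concerned with the variance left by this approximation.

\medskip
\textbf{Relevant work and contribution of this paper.}
Importance sampling for multiscale diffusions with small noise was analysed through large deviations in \cite{DSW,Spi}. At fixed noise intensity, Hartmann, Sch\"utte, Weber and Zhang \cite[Theorem~3.1]{HSWZ} bound the relative error by $C\epsilon^{1/8}$. Theirs is the only proof that we know of. It expresses the relative error through the distance to the optimal control of the full system; see \cite{HR} for general bounds of that type. To estimate this distance, it establishes strong averaging, by time discretization, for the slow variable and for its derivatives in the initial condition. An initial layer analysis and a localization argument are also needed.

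We prove the same theorem, with $\epsilon^{1/2}$ in place of $\epsilon^{1/8}$, without any of these steps. The optimal control of the full system never appears, the full system is never differentiated, and no averaging theorem is used. Apart from basic It\^o calculus, the only outside input is the textbook theorem on Kolmogorov's backward equation, which is stated in Appendix~\ref{app-2}.

The tools have a long history. Corrected coordinates and perturbed test functions are standard in averaging and homogenization \cite{BLP,Kur,Kus}. Replacing a Poisson equation by a resolvent equation is familiar from \cite{Kur,KV}. Poisson equations with a parameter \cite{PV} are an established route to strong averaging; see \cite{RSX}, where mollification is also used, and the recent work \cite{KM}. Derivative bounds under dissipativity are treated in \cite{Cer}, and first-order versions of ours appear in \cite[Appendix~B]{HSWZ}. The closest idea on the Monte Carlo side is that of Fouque and Han \cite{FH}, who build martingale control variates for stochastic volatility models from the averaged solution and analyse the remaining variance by perturbation methods; see also \cite{MP}.

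What we add is a way of combining these tools that needs very little regularity. We discount at the rate $\sqrt\epsilon$, so that the derivatives of the fast semigroup in the slow variable need only be bounded, and no Poisson equation has to be solved. We also put the corrector inside the argument of the averaged solution, so that two derivatives of that solution are enough.

\medskip
\textbf{Organization of the article.}
Section~\ref{sec-setup} defines the estimator. Section~\ref{sec-main} contains the assumptions, the theorem and the motivation for the corrector. Section~\ref{sec-example} shows that the rate is sharp, and Section~\ref{sec-proof} gives the proof. The appendices contain an elementary inequality and the quoted textbook result.

\section{Importance sampling of diffusions}\label{sec-setup}

Fix $\beta,T>0$ and let $0<\epsilon\le1$. The slow variable $x_s\in\bR^k$ and the fast variable $y_s\in\bR^l$ start from a deterministic point $(x_0,y_0)$ and satisfy
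\begin{equation}\label{dyn}
\begin{aligned}
dx_s&=f(x_s,y_s)\,ds+\beta^{-1/2}\alpha_1(x_s)\,dw^1_s,\\
dy_s&=\epsilon^{-1}g(x_s,y_s)\,ds+(\beta\epsilon)^{-1/2}\alpha_2(x_s,y_s)\,dw^2_s,
\end{aligned}
\end{equation}
where $w^1,w^2$ are independent Wiener processes in $\bR^{m_1},\bR^{m_2}$. The coefficients do not depend on time, so nothing is lost by starting at time $0$. For a running cost $h\ge0$, we wish to compute
\[
I=\bE\exp\Big(-\beta\int_0^Th(x_s)\,ds\Big).
\]

Let $u_s\in\bR^{m_1}$ be a bounded, progressively measurable control. Girsanov's theorem provides a measure $\bar{\mathbf P}$ under which $\bar w^1_s=w^1_s+\beta^{1/2}\int_0^su_r\,dr$ and $\bar w^2_s=w^2_s$ are independent Wiener processes. Under this measure,
\begin{equation}\label{dyn-u}
\begin{aligned}
dx_s&=\big(f(x_s,y_s)-\alpha_1(x_s)u_s\big)\,ds+\beta^{-1/2}\alpha_1(x_s)\,d\bar w^1_s,\\
dy_s&=\epsilon^{-1}g(x_s,y_s)\,ds+(\beta\epsilon)^{-1/2}\alpha_2(x_s,y_s)\,d\bar w^2_s,
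\end{aligned}
\end{equation}
and $I=\bEu W_T$, where
\begin{equation}\label{weight}
W_s=\exp\Big(-\beta\int_0^sh(x_r)\,dr+\beta^{1/2}\int_0^su_r\cdot d\bar w^1_r-\frac\beta2\int_0^s|u_r|^2\,dr\Big).
\end{equation}
The importance sampling estimator averages independent copies of $W_T$. Its \emph{relative error} per sample is
\[
\RE_u(I)=\frac1I\big(\bEu(W_T-I)^2\big)^{1/2}.
\]

\section{Importance sampling of multiscale diffusions}\label{sec-main}

Freezing $x$ and passing to the fast time $\tau=s/\epsilon$ gives the fast subsystem
\begin{equation}\label{frozen}
dY_\tau=g(x,Y_\tau)\,d\tau+\beta^{-1/2}\alpha_2(x,Y_\tau)\,dB_\tau,\qquad Y_0=y,
\end{equation}
with $B$ a Wiener process. We write $Y^{x,y}_\tau$ for its solution and $\cL_0$ for its generator. As in \cite{HSWZ}, it is part of the setting that \eqref{frozen} has a unique invariant probability measure $\mu_x$. The averaged dynamics is
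\begin{equation}\label{averaged}
d\widetilde x_s=\tf(\widetilde x_s)\,ds+\beta^{-1/2}\alpha_1(\widetilde x_s)\,dw^1_s,
\qquad \tf(x)=\int f(x,y)\,\mu_x(dy),
\end{equation}
and its generator is denoted by $\widetilde\cL$. Put
\[
\phi_0(s,x)=\bE\Big[\exp\Big(-\beta\int_s^Th(\widetilde x_r)\,dr\Big)\,\Big|\,\widetilde x_s=x\Big],
\qquad U_0=-\beta^{-1}\ln\phi_0 .
\]
By the duality formula of \cite{BD}, $U_0$ is the value function of the averaged control problem. The control proposed in \cite{HSWZ} leaves the fast equation unchanged and applies
\begin{equation}\label{control}
\hat u^0_s=\alpha_1(x_s)^T\nabla U_0(s,x_s)
\end{equation}
to the slow one. We will see that this feedback is bounded and Lipschitz in $x$, so that \eqref{dyn-u} is well posed.

\subsection{Main result}

The hypotheses are those of \cite{HSWZ}. The Frobenius norm is written $\|\cdot\|$.

\begin{assumption}\label{as-1}
The functions $f,g,h,\alpha_1,\alpha_2$ are of class $C^2$, with bounded first and second derivatives. The functions $h,\alpha_1,\alpha_2$ are themselves bounded, and $\alpha_2\alpha_2^T$ is uniformly positive definite.
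\end{assumption}

\begin{assumption}\label{as-2}
For some $\lambda>0$ and all $x,y,y'$,
\[
\langle g(x,y)-g(x,y'),y-y'\rangle+\frac3\beta\|\alpha_2(x,y)-\alpha_2(x,y')\|^2\le-\lambda|y-y'|^2 .
\]
\end{assumption}

\begin{assumption}\label{as-3}
As the notation already indicates, $\alpha_1$ and $h$ are functions of $x$ only.
\end{assumption}

\begin{theorem}\label{main}
Under Assumptions~\ref{as-1}--\ref{as-3}, there is a constant $C$, independent of $\epsilon$, $x_0$ and $y_0$, such that
\[
\RE_{\hat u^0}(I)\le C\,(1+|x_0|+|y_0|)\,\epsilon^{1/2},\qquad 0<\epsilon\le1 .
\]
\end{theorem}

Since $\epsilon^{1/2}\le\epsilon^{1/8}$, this contains \cite[Theorem~3.1]{HSWZ}. As there, $f$ and $g$ may be unbounded, $\alpha_1$ may be degenerate, and $C$ depends on $\beta$ and $T$. The proof does not use the positive definiteness of $\alpha_2\alpha_2^T$.

\subsection{Formal derivation of the corrector}

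This subsection only motivates the proof. If the slow drift were exactly $\tf$, then $W_s\phi_0(s,x_s)$ would be constant and the variance would vanish. We therefore look for a small change of the slow variable that makes its drift nearly $\tf$. For $\delta>0$, define
\begin{equation}\label{resolvent}
f_\delta(x,y)=\int_0^\infty\delta e^{-\delta\tau}\,\bE f(x,Y^{x,y}_\tau)\,d\tau .
\end{equation}
This average is within $O(\delta)$ of $\tf$, and it satisfies $\cL_0f_\delta=\delta(f_\delta-f)$. Adding $(\epsilon/\delta)f_\delta$ to the slow variable thus replaces the drift $f$ by $f_\delta$, at the price of errors of order $\epsilon/\delta$. The two errors balance at $\delta=\sqrt\epsilon$.

\section{An example}\label{sec-example}

Take $k=l=m_1=m_2=\beta=1$, $x_0=y_0=0$ and
\[
f=y,\qquad g=-y,\qquad \alpha_1=0,\qquad\alpha_2=1,\qquad h=1+\sin x .
\]
All assumptions hold, and $\hat u^0=0$. The variable $y_s$ is a centred Gaussian of variance at most $1/2$, and $x_s=\sqrt\epsilon\,w^2_s-\epsilon y_s$. Taylor's formula gives
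\[
\Big|e^TW_T-1+\int_0^Tx_s\,ds\Big|\le C\int_0^Tx_s^2\,ds .
\]
Hence $e^TW_T=1-\sqrt\epsilon\int_0^Tw^2_s\,ds+O(\epsilon)$ in $L^2$, and
\[
\RE_{\hat u^0}(I)=(T^3/3)^{1/2}\,\epsilon^{1/2}+O(\epsilon).
\]
So the exponent in Theorem~\ref{main} cannot be increased. It also fits the double-well simulations in \cite[Table~1]{HSWZ}, where for $\beta=1$ and $\epsilon=10^{-1},10^{-2},10^{-3}$ the reported relative errors are $0.35$, $0.12$ and $0.04$.

\section{Proof of the main result}\label{sec-proof}

Replacing $\alpha_i$, $h$, $u$ by $\beta^{-1/2}\alpha_i$, $\beta h$, $\beta^{1/2}u$ reduces the problem to $\beta=1$, which we assume from now on. Constants $C$ depend only on the coefficients and on $T$. We write
\[
\Lambda(x,y)=1+|x|+|y|,\qquad\Lambda_s=\Lambda(x_s,y_s).
\]

\textbf{Idea of the proof.}
We show that $W_s$, multiplied by the averaged solution at the shifted point $x_s+\sqrt\epsilon f_{\sqrt\epsilon}(x_s,y_s)$, has drift and noise of order $\sqrt\epsilon$. This takes three estimates. We state them, deduce the theorem, and then prove them in Subsections~\ref{sub-1}--\ref{sub-3}.

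\begin{proposition}\label{prop-res}
For $0<\delta\le1$, the function $f_\delta$ in \eqref{resolvent} is $C^2$, solves $\cL_0f_\delta=\delta(f_\delta-f)$, and satisfies
\[
|f_\delta|\le C\Lambda,\qquad \|\nabla f_\delta\|+\|\nabla^2f_\delta\|\le C,\qquad
\|\nabla_yf_\delta\|\le C\delta,\qquad|f_\delta-\tf|\le C\delta\Lambda .
\]
In particular, $\tf=\lim_{\delta\to0}f_\delta(\cdot,0)$ is Lipschitz.
\end{proposition}

The second estimate supplies a $C^{1,2}$ substitute for $\phi_0$ to which It\^o's formula applies.

\begin{proposition}\label{prop-psi}
The gradient $\nabla\ln\phi_0$ exists, is continuous, and is bounded and Lipschitz in $x$ uniformly in $s$. For $0<\delta\le1$ there is $\psi\in C^{1,2}([0,T]\times\bR^k)$ with $\psi(T,\cdot)=1$, $0<\psi\le1$, $|\nabla\psi|+\|\nabla^2\psi\|\le C$ and
\[
|\partial_s\psi+\widetilde\cL\psi-h\psi|\le C\delta,\qquad|\nabla\ln\psi-\nabla\ln\phi_0|\le C\delta .
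\]
\end{proposition}

\begin{proposition}\label{prop-mom}
With the control $\hat u^0$, we have $\bEu W_s^4\le C$ and $\bEu\Lambda_s^4\le C\Lambda_0^4$ for $0\le s\le T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta=\sqrt\epsilon$, and let $f_\delta$ and $\psi$ be as above. Write $u_s=\hat u^0_s=-(\alpha_1^T\nabla\ln\phi_0)(s,x_s)$. For two processes, $A_s\approx A'_s$ will mean that their difference has norm at most $C\delta\Lambda_s$. This relation is preserved by multiplication by bounded processes and by composition with Lipschitz functions.

\emph{Step 1: the shifted variable.}
Set $X_s=x_s+\delta f_\delta(x_s,y_s)$. Since $\delta\epsilon^{-1}\cL_0f_\delta=f_\delta-f$, It\^o's formula and \eqref{dyn-u} give
\[
dX_s=b_s\,ds+\sigma_{1,s}\,d\bar w^1_s+\sigma_{2,s}\,d\bar w^2_s,
\]
where, with all functions evaluated at $(x_s,y_s)$,
\begin{gather*}
b=f_\delta-\alpha_1u+\delta\Big(\nabla_xf_\delta\,(f-\alpha_1u)+\tfrac12\alpha_1\alpha_1^T\colon\nabla_x^2f_\delta\Big),\\
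\sigma_1=\alpha_1+\delta\,\nabla_xf_\delta\,\alpha_1,\qquad\sigma_2=\nabla_yf_\delta\,\alpha_2 .
\end{gather*}
Recall that $u,\alpha_1,\alpha_2$ are bounded and that $|f|\le C\Lambda$. By Proposition~\ref{prop-res}, $\sigma_1$ and $\sigma_2$ are bounded, and
\begin{equation}\label{approx}
X_s\approx x_s,\qquad b_s\approx\tf(X_s)-\alpha_1(X_s)u_s,\qquad\sigma_{1,s}\approx\alpha_1(X_s),\qquad\sigma_{2,s}\approx0 .
\end{equation}

\emph{Step 2: an almost constant process.}
Set $M_s=W_s\,\psi(s,X_s)$. By \eqref{weight}, $dW_s=W_s(-h(x_s)\,ds+u_s\cdot d\bar w^1_s)$. Therefore
\[
dM_s=W_s\big(R_{0,s}\,ds+R_{1,s}\cdot d\bar w^1_s+R_{2,s}\cdot d\bar w^2_s\big),
\]
where, with $\psi$ and its derivatives evaluated at $(s,X_s)$,
\begin{gather*}
R_0=\partial_s\psi+(b+\sigma_1u)\cdot\nabla\psi+\tfrac12(\sigma_1\sigma_1^T+\sigma_2\sigma_2^T)\colon\nabla^2\psi-h(x_s)\psi,\\
R_1=\sigma_1^T\nabla\psi+\psi u,\qquad R_2=\sigma_2^T\nabla\psi .
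\end{gather*}
By \eqref{approx}, the control cancels from the drift: $b_s+\sigma_{1,s}u_s\approx\tf(X_s)$. Using \eqref{approx} and Proposition~\ref{prop-psi}, we obtain $R_{2,s}\approx0$ and
\begin{align*}
R_{0,s}&\approx(\partial_s\psi+\widetilde\cL\psi-h\psi)(s,X_s)\approx0,\\
R_{1,s}&\approx\psi(s,X_s)\big[(\alpha_1^T\nabla\ln\psi)(s,X_s)-(\alpha_1^T\nabla\ln\phi_0)(s,x_s)\big]\approx0 .
\end{align*}
In the last line we also used that $\alpha_1^T\nabla\ln\phi_0$ is Lipschitz in $x$.

\emph{Step 3: the variance.}
We have $M_T=W_T$, and $M_0$ is deterministic. The mean $I$ is the best constant approximation of $W_T$ in $L^2$. Hence It\^o's isometry, the Cauchy--Schwarz inequality and Proposition~\ref{prop-mom} yield
\[
\bEu(W_T-I)^2\le\bEu(M_T-M_0)^2\le C\delta^2\int_0^T\bEu\big[W_s^2\Lambda_s^2\big]\,ds\le C\epsilon\,\Lambda_0^2 .
\]
Since $I\ge e^{-T\sup h}$, the theorem follows.
\end{proof}

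\subsection{Estimates for the fast subsystem}\label{sub-1}

Let $x_\tau$ be any continuous adapted process, and suppose that $dY_\tau=g(x_\tau,Y_\tau)\,d\tau+\alpha_2(x_\tau,Y_\tau)\,dB_\tau$ with $Y_0=y$. By Assumption~\ref{as-2}, Lemma~\ref{lem-diss} in Appendix~\ref{app-1} applies with the perturbations $a'=g(x_\tau,0)$ and $\sigma'=\alpha_2(x_\tau,0)$. It gives
\begin{equation}\label{Ymom}
\bE|Y_\tau|^4\le e^{-\lambda\tau}|y|^4+C\Big(1+\sup_{r\le\tau}\bE|x_r|^4\Big).
\end{equation}
For constant $x$, the invariance of $\mu_x$ then implies, for every $N$,
\[
\int(|y|^4\wedge N)\,\mu_x(dy)\le\int\Big(\big[e^{-\lambda\tau}|y|^4+C(1+|x|^4)\big]\wedge N\Big)\,\mu_x(dy).
\]
Letting $\tau\to\infty$ and then $N\to\infty$, we conclude that
\begin{equation}\label{mumom}
\int|y|\,\mu_x(dy)\le C(1+|x|).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-res}]
Put $F(\tau,x,y)=\bE f(x,Y^{x,y}_\tau)$. By \eqref{Ymom}, $|F|\le C\Lambda$. We apply Theorem~\ref{thm-kolm} to the pair $(x,Y_\tau)$. It shows that $F$ is $C^{1,2}$ and that $\partial_\tau F=\cL_0F$.

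Fix a unit vector $e=(e_x,e_y)\in\bR^{k+l}$. Let $\eta_\tau$ and $\zeta_\tau$ be the first and second derivatives of $Y^{x,y}_\tau$ in the direction $e$, and put $v_\tau=(e_x,\eta_\tau)$. Then $\eta_0=e_y$, $\zeta_0=0$ and
\begin{align*}
d\eta&=(\nabla_yg\,\eta+\nabla_xg\,e_x)\,d\tau+(\nabla_y\alpha_2\,\eta+\nabla_x\alpha_2\,e_x)\,dB,\\
d\zeta&=(\nabla_yg\,\zeta+\nabla^2g[v,v])\,d\tau+(\nabla_y\alpha_2\,\zeta+\nabla^2\alpha_2[v,v])\,dB .
\end{align*}
Letting $y'\to y$ in Assumption~\ref{as-2} gives $\langle\nabla_yg\,\xi,\xi\rangle+3\|\nabla_y\alpha_2\,\xi\|^2\le-\lambda|\xi|^2$ for all $\xi\in\bR^l$. So Lemma~\ref{lem-diss} applies to $\eta$ with $K=C|e_x|$, and to $\zeta$ with $K=C|v|^2$. For all $\tau\ge0$ it gives, in turn,
\[
\bE|\eta_\tau|^2\le e^{-\lambda\tau}+C|e_x|^2,\qquad\bE|\eta_\tau|^4\le C,\qquad\bE|\zeta_\tau|^2\le C .
\]
Now $\partial_eF=\bE[\nabla f\,v]$ and $\partial_e^2F=\bE\big[\nabla^2f[v,v]+\nabla_yf\,\zeta\big]$. Taking first a general $e$ and then $e_x=0$, we find
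\[
\|\nabla F\|+\|\nabla^2F\|\le C,\qquad\|\nabla_yF\|\le Ce^{-\lambda\tau/2}.
\]

We may therefore differentiate $f_\delta=\int_0^\infty\delta e^{-\delta\tau}F\,d\tau$ twice under the integral sign. This proves that $f_\delta$ is $C^2$ and gives the first three bounds. Integration by parts gives
\[
\cL_0f_\delta=\int_0^\infty\delta e^{-\delta\tau}\partial_\tau F\,d\tau=\delta(f_\delta-f).
\]
Finally, $\tf(x)=\int f_\delta(x,y')\,\mu_x(dy')$ by invariance. Hence, by \eqref{mumom},
\[
|f_\delta(x,y)-\tf(x)|\le C\delta\int|y-y'|\,\mu_x(dy')\le C\delta\Lambda(x,y).\qedhere
\]
\end{proof}

\subsection{Approximation of the averaged solution}\label{sub-2}

\begin{proof}[Proof of Proposition~\ref{prop-psi}]
For $0<\theta\le1$, let $b_\theta$ be the convolution of $\tf$ with a smooth probability density supported in the ball of radius $\theta$. Since $\tf$ is Lipschitz, $|b_\theta-\tf|\le C\theta$. By Proposition~\ref{prop-res}, $\tf$ is a locally uniform limit of functions whose first and second derivatives are bounded by $C$. The same bound therefore holds for the first and second derivatives of $b_\theta$.

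Define $\psi_\theta$ in the same way as $\phi_0$, with the drift $b_\theta$ in place of $\tf$ in \eqref{averaged}. Both functions take values in $[e^{-T\sup h},1]$ and equal $1$ at time $T$. By Remark~\ref{rmk-fk}, $\psi_\theta$ is $C^{1,2}$, $|\nabla\psi_\theta|+\|\nabla^2\psi_\theta\|\le C$, and
\[
|\partial_s\psi_\theta+\widetilde\cL\psi_\theta-h\psi_\theta|=|(\tf-b_\theta)\cdot\nabla\psi_\theta|\le C\theta .
\]
Drive the two diffusions by the same noise from the same point. By Gronwall's inequality they stay within $C\theta$ of each other in $L^2$. As $h$ is Lipschitz and nonnegative, it follows that $|\psi_\theta-\phi_0|\le C\theta$.

For a $C^2$ function $q$ and any $r>0$, Taylor's formula gives $|\nabla q|\le\frac2r\sup|q|+\frac r2\sup\|\nabla^2q\|$. With $q=\psi_\theta-\psi_{\theta'}$, $\theta'\le\theta$ and $r=\sqrt\theta$, this becomes $|\nabla\psi_\theta-\nabla\psi_{\theta'}|\le C\sqrt\theta$. So the gradients converge uniformly as $\theta\to0$. Consequently $\nabla\phi_0$ exists, is continuous, is bounded and Lipschitz in $x$, and satisfies $|\nabla\psi_\theta-\nabla\phi_0|\le C\sqrt\theta$. The common positive lower bound transfers these statements to the logarithms, and we take $\psi=\psi_{\delta^2}$.
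\end{proof}

\subsection{Stability estimates}\label{sub-3}

\begin{proof}[Proof of Proposition~\ref{prop-mom}]
The control $u=\hat u^0$ is bounded and $h\ge0$. So $W_s^4$ is at most $e^{6T\sup|u|^2}$ times the exponential martingale of $4\int u\cdot d\bar w^1$, which proves the first bound.

Put $m(s)=\sup_{r\le s}\bEu|x_r|^4$. This is finite, because \eqref{dyn-u} has Lipschitz coefficients for each fixed $\epsilon$. Applying \eqref{Ymom} to the time-changed pair $(x_{\epsilon\tau},y_{\epsilon\tau})$ gives $\bEu|y_s|^4\le|y_0|^4+C(1+m(s))$. In the slow equation the drift is bounded by $C\Lambda_s$ and the noise coefficient by $C$. Hence
\[
m(s)\le C\Lambda_0^4+C\int_0^s\bEu\Lambda_r^4\,dr\le C\Lambda_0^4+C\int_0^sm(r)\,dr .
\]
Gronwall's inequality gives $m(T)\le C\Lambda_0^4$, and the second bound follows.
\end{proof}

\section{Conclusions}

The variance of the estimator can be read off from the stochastic differential of a single process, with no reference to the optimal control of the full system. This gives the theorem of \cite{HSWZ} with the sharp exponent $1/2$ and with explicit dependence on the initial point. The constant still depends on $\beta$ and $T$, and we make no claim about the joint limit of small noise and large scale separation.

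\appendix

\section{A useful inequality}\label{app-1}

\begin{lemma}\label{lem-diss}
Let $V$ be an It\^o process in $\bR^l$ with deterministic initial value and
\[
dV=(a+a')\,d\tau+(\sigma+\sigma')\,dB,\qquad\langle a,V\rangle+3\|\sigma\|^2\le-\lambda|V|^2,\qquad|a'|+\|\sigma'\|\le K,
\]
where $a,a',\sigma,\sigma',K$ are progressively measurable. Then, for $p\in\{2,4\}$ and with $C$ depending only on $\lambda$,
\[
\bE|V_\tau|^p\le e^{-\lambda\tau}|V_0|^p+C\sup_{r\le\tau}\bE K_r^p .
\]
\end{lemma}

\begin{proof}
By It\^o's formula and Young's inequality, the drift of $|V|^p$ is at most
\begin{align*}
p|V|^{p-2}\Big(\langle a+a',V\rangle+\tfrac32\|\sigma+\sigma'\|^2\Big)
&\le p|V|^{p-2}\big(-\lambda|V|^2+K|V|+3K^2\big)\\
&\le-\lambda|V|^p+CK^p .
\end{align*}
Thus $e^{\lambda\tau}|V_\tau|^p-C\int_0^\tau e^{\lambda r}K_r^p\,dr$ is a local supermartingale. Stop it, take expectations, and apply Fatou's lemma.
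\end{proof}

\section{The backward equation}\label{app-2}

The following classical result requires no ellipticity. See \cite[Chapter~5, Sections~5--6]{Fri}, and also \cite[Sections~2.7--2.9]{Kry}.

\begin{theorem}\label{thm-kolm}
Let $b,\sigma,G$ be $C^2$ functions on $\bR^d$ with bounded first and second derivatives, and let $Z^z$ solve $dZ=b(Z)\,d\tau+\sigma(Z)\,dB$, $Z_0=z$. Then $Z^z_\tau$ is twice differentiable in $z$ in mean square, and its derivatives solve the linear equations obtained by differentiating formally. On a bounded time interval, each moment of these derivatives is bounded in terms of the bounds on the derivatives of $b$ and $\sigma$. The function $v(\tau,z)=\bE G(Z^z_\tau)$ is $C^{1,2}$, its $z$-derivatives are given by the chain rule under the expectation, and
\[
\partial_\tau v=b\cdot\nabla v+\tfrac12\sigma\sigma^T\colon\nabla^2v .
\]
\end{theorem}

\begin{remark}\label{rmk-fk}
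Let $h\ge0$ be $C^2$ with bounded first and second derivatives. Adjoin a coordinate $c$ with $dc=h(Z)\,d\tau$, and choose $G$ as in the theorem with $G(z,c)=e^{-c}$ for $c\ge-1$. It follows that $v(\tau,z)=\bE\exp(-\int_0^\tau h(Z^z_r)\,dr)$ is $C^{1,2}$ and solves $\partial_\tau v=b\cdot\nabla v+\frac12\sigma\sigma^T\colon\nabla^2v-hv$. For $\tau\le T$, its first and second $z$-derivatives are bounded in terms of $T$ and the bounds on the derivatives of $b,\sigma,h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BD} M.~Bou\'e and P.~Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab., 26 (1998), pp.~1641--1659.

\bibitem{Cer} S.~Cerrai, \emph{Second Order PDE's in Finite and Infinite Dimension: A Probabilistic Approach}, Lecture Notes in Math. 1762, Springer, 2001.

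\bibitem{DSW} P.~Dupuis, K.~Spiliopoulos and H.~Wang, \emph{Importance sampling for multiscale diffusions}, Multiscale Model. Simul., 10 (2012), pp.~1--27.

\bibitem{FH} J.-P.~Fouque and C.-H.~Han, \emph{A martingale control variate method for option pricing with stochastic volatility}, ESAIM Probab. Stat., 11 (2007), pp.~40--54.

\bibitem{Fri} A.~Friedman, \emph{Stochastic Differential Equations and Applications, Vol.~1}, Academic Press, 1975.

\bibitem{HR} C.~Hartmann and L.~Richter, \emph{Nonasymptotic bounds for suboptimal importance sampling}, arXiv:2102.09606.

\bibitem{HSWZ} C.~Hartmann, C.~Sch\"utte, M.~Weber and W.~Zhang, \emph{Importance sampling in path space for diffusion processes with slow-fast variables}, Probab. Theory Related Fields, 170 (2018), pp.~177--228; arXiv:1502.07899.

\bibitem{KM} S.~Kassing and A.~Miwa, \emph{Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise}, arXiv:2608.23462.

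\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys., 104 (1986), pp.~1--19.

\bibitem{Kry} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Kur} T.~G.~Kurtz, \emph{Semigroups of conditioned shifts and approximation of Markov processes}, Ann. Probab., 3 (1975), pp.~618--642.

\bibitem{Kus} H.~J.~Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory}, MIT Press, 1984.

\bibitem{MP} L.~Mertz and O.~Pironneau, \emph{Monte Carlo pricing under fast mean-reverting stochastic volatility: the multi-scale limit $\epsilon\to0$}, arXiv:2609.32765.

\bibitem{PV} E.~Pardoux and A.~Yu.~Veretennikov, \emph{On Poisson equation and diffusion approximation 2}, Ann. Probab., 31 (2003), pp.~1166--1192.

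\bibitem{RSX} M.~R\"ockner, X.~Sun and L.~Xie, \emph{Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients}, arXiv:1907.09256.

\bibitem{Spi} K.~Spiliopoulos, \emph{Large deviations and importance sampling for systems of slow-fast motion}, Appl. Math. Optim., 67 (2013), pp.~123--161.

\end{thebibliography}
\end{document}
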